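\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dv}{div}
\newcommand{\D}{\Delta}
\newcommand{\Dc}{\Delta_{\mathrm{can}}}
\newcommand{\p}{\partial}
\newcommand{\tht}{\theta}
\newcommand{\al}{\alpha}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bro}{{\boldsymbol{\rho}}}
\newcommand{\bs}{{\boldsymbol{s}}}

\title{On canonical odd Laplacians for degenerate brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1cm}
\begin{abstract}\footnotesize
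By a theorem of Khudaverdian and Voronov, the odd Laplacian on half-densities
of an odd Poisson manifold $M$ depends on a volume form only through its orbit
under the master groupoid. We study when this last dependence can be removed.
For every $M$ there is a canonical square-zero Laplacian on a natural
$\RR^{0|1}$-bundle over $M$. For generically symplectic $M$, the canonical
Laplacian of the symplectic locus extends to $M$ itself whenever the degeneracy
divisor is locally analytic and cube-free, however singular it is. This fails
for every multiplicity $\geq 3$. We list all removable types of degeneracy of
corank $\leq 2$, and give a pointwise criterion for logarithmic hypersurfaces
of any corank and multiplicity. A distinguished orbit of volume forms always
exists in corank one. In corank two it need not exist, even when the modular
class vanishes.
\end{abstract}

\tableofcontents

\section*{Introduction}

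The subject of this paper is the odd Laplace operator on half-densities for an
odd Poisson bracket of variable rank. We ask whether this operator can be made
free of all auxiliary choices.

Khudaverdian~\cite{Kh} discovered that on an odd symplectic manifold it can.
For an arbitrary bracket, Khudaverdian and Voronov~\cite{KV} proved that the
operator built from a volume form depends only on an orbit of their ``master
groupoid'', and that in the symplectic case there is a distinguished orbit.
Canonical operators were later obtained for brackets of constant rank
\cite{BBD,Be,BB}. They also exist for the fibrewise linear brackets that come
from Lie algebroids \cite{ELW,BPX}. Bering~\cite{Be} remarks that his operator
can sometimes be continued to points where the rank jumps, without giving a
criterion. On the other hand, Khudaverdian and Peddie~\cite{KP} found a bracket
with non-trivial modular class, and such a bracket has no invariant Laplacian.

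We first show that one extra odd coordinate removes all choices for
\emph{every} bracket (Theorem~\ref{thmuniv}). We then turn to $M$ itself and to
brackets which are symplectic on a dense set. The natural conjecture is that
Khudaverdian's operator always extends across the degeneracy locus. It is
false, and we find the multiplicity at which it starts to fail. The operator
extends if the degeneracy divisor is locally analytic and its components have
multiplicity at most two (Theorem~\ref{thmmain}). No linearity of the bracket is
assumed, and the divisor may have arbitrary singularities, at which the corank
is unrestricted. For each higher multiplicity there is a counterexample
(Theorem~\ref{thmsharp}). Together these two theorems classify the removable
degeneracies of corank $\leq 2$. In higher corank we have no classification, but
Theorem~\ref{thmlog} gives an exact criterion in the logarithmic case.

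The existence of an orbit with $\D_\bro^2=0$ was raised as a question
in~\cite{KV2}. We prove that such an orbit exists for generically symplectic
brackets of corank $\leq 1$ (Theorem~\ref{thmorbit}). In corank two it can be
missing although the canonical operator exists. That operator then does not come
from any volume form.

\textit{Remark.} Other approaches to the symplectic case are given in
\cite{Se,Pr}. Obstructions to quantizing degenerate odd brackets are studied in
\cite{KMW,BPX}. The point of the counterexamples below is that they are
generically symplectic and reach the least possible multiplicity.

\section{Some facts about degenerate odd brackets}

\subsection{Laplacians on half-densities and modular fields}

Let $M$ be a smooth real supermanifold with an odd Poisson bracket. We use no
auxiliary odd constants (see subsection~\ref{subconst}). Volume forms are even
and positive, and transform by the absolute value of the Berezinian. Signs are
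as in~\cite{KV}:
\[
 \{f,g\}=-(-1)^{(\tilde f+1)(\tilde g+1)}\{g,f\},\qquad
 X_f=(-1)^{\tilde f+1}\{f,\ \},\qquad \D_\bro f=\dv_\bro X_f .
\]
On half-densities put $\D_\bro(s\bro^{1/2})=(\D_\bro s)\bro^{1/2}$.

\begin{de}
A \emph{Laplacian} is an odd operator $\D$ on half-densities such that
$[\D,f]=2\cL_{X_f}$ for all functions $f$.
\end{de}

We use the following results of \cite[Section 2]{KV}. The Laplacians are the
operators $\D_\bro+U$ with $U$ an odd function. The square $Y_\bro$ of $\D_\bro$
on functions is a Poisson vector field preserving $\bro$. A change of $\bro$
changes $Y_\bro$ by a Hamiltonian field, and its class modulo such fields is the
\emph{modular class}. Two volume forms $\bro,\bro'$ lie in one orbit of the
master groupoid when $\D_\bro(\bro'^{1/2})=0$, and this holds exactly when they
give the same Laplacian.

For $\D=\D_\bro+U$ it follows that (compare \cite{KP})
\begin{equation}\label{eqsq}
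 \D^2=\cL_{Y_\D},\qquad Y_\D=Y_\bro+2X_U,\qquad
 [\D,\cL_{X_f}]=\tfrac12[\D^2,f]=\tfrac12\,Y_\D(f).
\end{equation}
Thus $\D$ is invariant under Hamiltonian fields if and only if $\D^2=0$. Such a
$\D$ exists if and only if the modular class vanishes.

The construction of the modular class is algebraic. It applies equally to
\emph{formal} brackets, whose coefficients are power series over a field $K$ of
characteristic zero.

\subsection{The anchor and the splitting lemma}

Let $N$ be the underlying manifold and $J$ the ideal generated by odd functions.
Then $A=J/J^2$ is a Lie algebroid over $N$. In even coordinates $z^i$ and odd
coordinates $\tht_\al$ its \emph{anchor} is
\[
 a(\tht_\al)=a_\al=a_\al^i\p_i,\qquad a_\al^i=\{\tht_\al,z^i\}\bmod J .
\]
The bracket lowers the degree in $\tht$ by at most one. The part which lowers
it is the Schouten bracket on $\Lambda A$.

We need the odd version of Weinstein's splitting theorem~\cite{W83}.

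\begin{lm}\label{lmsplit}
Near any point $P$, a smooth or formal bracket is the product of a Darboux
bracket $\{\eta_i,q^j\}=\delta_i^j$, $\{q^i,q^j\}=\{\eta_i,\eta_j\}=0$, and of a
bracket whose anchor vanishes at $P$.
\end{lm}
\begin{proof}
Suppose that $a(\eta)\neq0$ at $P$ for an odd function $\eta$. Rectify the even
field $\{\eta,\ \}$ to $\p/\p q$ (see \cite{Sh}). Since $\{\eta,\eta\}=0$, we may
take $\eta$ as one of the other coordinates. The function $\beta=\{q,q\}$ has
zero bracket with $\eta$, $q$ and $\beta$. Replacing $q$ by $q+\frac12\eta\beta$
therefore gives $\{q,q\}=0$ and keeps $\{\eta,q\}=1$. Now replace each remaining
coordinate $u$ by $u+\eta\{q,u\}$. This has zero bracket with $q$ and $\eta$. By
the Jacobi identity, the brackets of these new coordinates with each other do
not depend on $q,\eta$. Continue by induction.
\end{proof}

We call the second factor the \emph{slice} at $P$. For the coordinate volume
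form, $\D_\bro$ is the sum of $2\p_{q^i}\p_{\eta_i}$ and of the operator of the
slice. The two summands anticommute, so $Y_\bro$ is the modular field of the
slice.

\subsection{Generically symplectic case: the potential}

Let $\dim M=n|n$ and put $d=\det(a^i_\al)$. This function is defined up to an
invertible factor. Modulo $J$, the matrix of the bracket has only two non-zero
blocks, the anchor and its transpose. Hence this matrix becomes invertible when
$d$ is inverted, and the symplectic locus is $M^\circ=\{d\neq0\}$.

\begin{de}
$M$ is \emph{generically symplectic} if $M^\circ$ is dense. Its \emph{corank} at
a point is the corank $r$ of the anchor. The slice at that point has dimension
$r|r$.
\end{de}

On $M^\circ$ there is the square-zero Laplacian $\Dc$ of \cite{Kh}, equal to
$2\p_{q^i}\p_{\eta_i}$ in every Darboux chart. By \eqref{eqsq},
\begin{equation}\label{eqnu}
 \Dc=\D_\bro+\nu,\qquad \nu=\bro^{-1/2}\Dc(\bro^{1/2}),\qquad 2X_\nu=-Y_\bro .
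\end{equation}
We call $\nu$ the \emph{potential}.

\begin{prop}\label{propnu}
Let $M$ be generically symplectic. The potential is the only odd solution of
$2X_\nu=-Y_\bro$ on $M^\circ$. Locally, its coefficients with respect to $\tht$
are smooth functions divided by a power of $d$. The operator $\Dc$ extends
smoothly to $M$ if and only if the modular class vanishes. The extension is then
the only square-zero Laplacian on $M$, and it is preserved by all local Poisson
diffeomorphisms.
\end{prop}
\begin{proof}
After inverting $d$, the equation can be solved for the derivatives
$\p\nu/\p\tht_\al$. Since $\nu$ is odd, these derivatives contain all its
coefficients. This proves the first two assertions. The rest follows from
uniqueness, from \eqref{eqsq}, and from the density of $M^\circ$.
\end{proof}

The same argument gives uniqueness for a formal bracket with $d\neq0$.

\section{Canonical Laplacians: main results}

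\subsection{Arbitrary brackets: the bundle of Laplacians}

Let $M$ be any odd Poisson manifold. Define an $\RR^{0|1}$-bundle
$\widehat M\to M$ as follows. Each Laplacian $\D$ provides an odd fibre
coordinate $\tau_\D$, and
\[
 \tau_{\D+U}=\tau_\D-U .
\]
The sections of $\widehat M$ are the submanifolds $\tau_\D=0$, so they correspond
bijectively to Laplacians. A shift of $\tau$ has Berezinian $1$. Hence a
half-density $\bs$ on $M$ has a well-defined lift $\bs\,(D\tau)^{1/2}$ to
$\widehat M$, which we again denote by $\bs$. The expression $\D\bs+\tau_\D\bs$
does not depend on $\D$.

\begin{thm}\label{thmuniv}
There is exactly one linear operator $\widehat\D$ on half-densities of
$\widehat M$ such that $\widehat\D^2=0$ and $\widehat\D\bs=\D\bs+\tau_\D\bs$ for
all $\bs$ lifted from $M$. For any $\D$, with $\tau=\tau_\D$ and $Y=Y_\D$, it is
\begin{equation}\label{eqhat}
 \widehat\D=\D+\tau-\cL_Y\,\p_\tau .
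\end{equation}
It is a Laplacian for the odd Poisson bracket on $\widehat M$ which extends that
of $M$ by $\{\tau,f\}=-\frac12Y(f)$. The section $\tau_\D=0$ is a Poisson
submanifold if and only if $\D^2=0$.
\end{thm}
\begin{proof}
The conditions force $\widehat\D(\tau\bs)=-\widehat\D(\D\bs)$. Every
half-density on $\widehat M$ has the form $\bs+\tau\bs'$, so there is at most one
such operator. Consider \eqref{eqhat}. The operator $\D$ anticommutes with $\tau$
and $\p_\tau$, and commutes with $\cL_Y=\D^2$. Therefore
\[
 \widehat\D^2=\D^2-[\tau,\cL_Y\p_\tau]=\cL_Y-\cL_Y=0 .
\]
This proves existence, and by uniqueness \eqref{eqhat} does not depend on $\D$.

The extended bracket satisfies the Jacobi identity because $Y$ is an even
Poisson field. For a function $f$ on $M$ we have
\[
 [\widehat\D,\tau]=-\cL_Y,\qquad
 [\widehat\D,f]=2\cL_{X_f}-(-1)^{\tilde f}\,Y(f)\,\p_\tau .
\]
The field $Y(f)\p_\tau$ has zero divergence. So the right-hand sides are twice
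the Lie derivatives along the Hamiltonian fields of $\tau$ and $f$ on
$\widehat M$. The difference between $\widehat\D$ and any Laplacian of
$\widehat M$ thus commutes with all functions, and $\widehat\D$ is a Laplacian.
It determines the bracket, which is therefore also independent of $\D$. Finally,
the ideal $(\tau)$ is a Poisson ideal if and only if $Y=0$.
\end{proof}

No volume form and no orbit enters $\widehat\D$, so it is natural under local
Poisson diffeomorphisms. The operator $\D_\bro$ of~\cite{KV} is recovered by
restricting $\widehat\D\bs$ to the section defined by the orbit of $\bro$. The
construction is an odd counterpart of adjoining to an even Poisson manifold a
Hamiltonian for its modular field; compare \cite{W97,Bi}.

From now on we look for a canonical operator on $M$ itself.

\subsection{Corank one: the distinguished orbit}

Consider a smooth or formal bracket in dimension $1|1$. It has the form
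$\{\tht,x\}=f(x)$, $\{x,x\}=g(x)\tht$. The identity $\{x,\{x,x\}\}=0$ reads
$fg=0$. In the generically symplectic case this gives
\begin{equation}\label{eq11}
 \{\tht,x\}=f(x),\qquad \{x,x\}=0 .
\end{equation}
For the coordinate volume form, $Y_\bro$ is then a derivation of degree $-2$ in
$\tht$, so it is zero.

\begin{thm}\label{thmorbit}
Let $M$ be generically symplectic, of corank $\leq1$ at every point. Then its
algebra of functions is isomorphic to $\Lambda A$ with the Schouten bracket. The
master groupoid has exactly one orbit on which $\D_\bro^2=0$, and the Laplacian
of this orbit extends $\Dc$.
\end{thm}
\begin{proof}
Cover $M$ by charts as in Lemma~\ref{lmsplit}, labelled by $\mu$. Let $\cE_\mu$
be the Euler field counting the odd coordinates of the chart. By \eqref{eq11},
the bracket has degree $-1$ with respect to $\cE_\mu$. So on an overlap,
$Z=\cE_\mu-\cE_{\mu'}$ is an even Poisson field which induces zero on $N$.

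On $M^\circ$, the Poincar\'e lemma gives $Z=X_H$ locally, with $H$ odd. This $H$
is unique, so it is defined on the whole symplectic part of the overlap. Since
$Z$ induces zero on $N$, we have $H\in J^3$. At most one odd coordinate belongs to
the slice, so every monomial of $H$ contains some $\eta_i$. But
$\p H/\p\eta_i=\pm Z(q^i)$ is smooth. Hence $H$ extends smoothly to the overlap.

By uniqueness, these functions $H_{\mu\mu'}$ form a cocycle. A partition of unity
gives $H_{\mu\mu'}=H_\mu-H_{\mu'}$ with odd $H_\mu\in J^3$. Then
$\cE=\cE_\mu-X_{H_\mu}$ is a global field for which the bracket has degree $-1$.
It acts on $J^k/J^{k+1}$ as multiplication by $k$. Its eigenspaces therefore
identify the algebra of functions with $\Lambda A$.

Take for $\bro$ the product of a density on $N$ and a constant Berezin density
on each fibre. Then $\D_\bro$ has degree $-1$. The derivation $Y_\bro$ has degree
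$-2$, so it vanishes. By Proposition~\ref{propnu}, $\D_\bro$ extends $\Dc$, and
every other volume form with zero modular field gives the same Laplacian.
\end{proof}

In corank zero the first assertion is Schwarz's theorem~\cite{Sc}. Notice that
$d$ may vanish to any order here, even to infinite order.

\subsection{Analysis of dimension $2|2$}

Consider a smooth or formal generically symplectic bracket in coordinates
$z^1,z^2,\tht_1,\tht_2$. The functions $t_\al$ defined by
$[a_\al,a_1\wedge a_2]=t_\al\,a_1\wedge a_2$ have no poles, and
\[
 t_\al=a_\al(d)/d-\dv a_\al .
\]
Hence the operators $\nabla_\al=a_\al+a_\al(d)/2d$ have no poles either.

\begin{lm}\label{lm22}
There is a vector field $w=w^j(z)\p_j$, with poles only along $d=0$, such that
the equations
\[
 z^j=q^j+\tht_1\tht_2w^j,\qquad \tht_\al=a^i_\al\eta_i
\]
define Darboux coordinates $q,\eta$ after $d$ is inverted. In terms of $w$,
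\begin{align}
 \{z^j,z^k\}&=\tht_1(w^ja_2^k+w^ka_2^j)-\tht_2(w^ja_1^k+w^ka_1^j),\label{eqzz}\\
 \{\tht_\al,z^j\}&=a_\al^j+\tht_1\tht_2\bigl([a_\al,w]+t_\al w\bigr)^j .
 \label{eqtz}
\end{align}
The potential of the coordinate volume form $D(z,\tht)$ is
\begin{equation}\label{eqnu22}
 \nu=\tht_2\nabla_1\delta-\tht_1\nabla_2\delta,\qquad \delta=\dv w .
\end{equation}
\end{lm}
\begin{proof}
Put $\Omega=\eta_1\eta_2$, so that $\tht_1\tht_2=d\,\Omega$. We have
$\{\eta_i,z^j\}\equiv\delta_i^j \bmod J^2$. The function $\{\eta_1,\eta_2\}$ is
linear in $\eta$. By the Jacobi identity its brackets with the $z^j$ lie in
$J^2$, so it is zero.

Write $\{z^j,z^k\}=B^{jk,i}\eta_i$. The Jacobi identity for three $z$'s says that
the totally symmetric part of $B$ vanishes. With $W^1=B^{12,1}$ and
$W^2=-B^{12,2}$, this means
\[
 \{z^j,z^k\}=-W^k\,\p\Omega/\p\eta_j-W^j\,\p\Omega/\p\eta_k .
\]
Hence the functions $q^j=z^j-\Omega W^j$ have zero brackets with each other. Now
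write $\{\eta_i,q^j\}=\delta_i^j+C_i^j\Omega$. For each fixed $j$,
\[
 0=\{\eta_i,\{q^j,q^j\}\}=-2C^j_i\,\p\Omega/\p\eta_j ,
\]
so $C=0$. Thus $q,\eta$ are Darboux coordinates. Put $w=W/d$.

Formula \eqref{eqzz} is the formula above for $\{z^j,z^k\}$, rewritten using
$\p(\tht_1\tht_2)/\p\eta_j=a_1^j\tht_2-a_2^j\tht_1$. Formula \eqref{eqtz} follows
from $\{\tht_\al,\tht_1\tht_2\}=t_\al\tht_1\tht_2$ and
$a_\al^j(q)=a^j_\al(z)-\tht_1\tht_2\,w(a^j_\al)$.

Passing from $(q,\eta)$ to $(q,\tht)$ and then to $(z,\tht)$, we get
\begin{equation}\label{eqhalf}
 D(z,\tht)^{1/2}=|d|^{-1/2}\bigl(1+\tfrac12\tht_1\tht_2\,\delta\bigr)D(q,\eta)^{1/2},
\end{equation}
where $d=d(q)$. For any $F(q)$,
\[
 \p_{q^i}\p_{\eta_i}(\Omega F)=\eta_2\p_1F-\eta_1\p_2F
 =d^{-1}(\tht_2a_1-\tht_1a_2)F .
\]
Applying $\Dc$ to \eqref{eqhalf} gives \eqref{eqnu22}. The resulting equality
$2X_\nu=-Y_\bro$ is a rational identity in $a$, $w$ and their derivatives, so it
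holds in the formal case too.
\end{proof}

Conversely, take any $a_1,a_2$ with $d\neq0$ on a dense set, whose commutator is
a smooth combination of $a_1$ and $a_2$, and any $w$. These data define a bracket
on $d\neq0$. It extends to an odd Poisson bracket everywhere as soon as
\eqref{eqzz} and \eqref{eqtz} are smooth.

\subsection{Removable singularities}

\begin{de}
A generically symplectic $M$ is \emph{tame} if, near each point, $d$ is an
invertible function times a function which is real analytic in some smooth
coordinates on $N$.
\end{de}

This is a condition on the divisor only. The bracket need not be analytic.

Let $R=\RR[[z]]$ be the ring of Taylor series at a point, and let $\pi$ be a
prime factor of the Taylor series of $d$. Over the discrete valuation ring
$R_{(\pi)}$, the anchor has a Smith normal form
\[
 \mathrm{diag}(1,\dots,1,\pi^{m_1},\dots,\pi^{m_r}),\qquad 1\leq m_1\leq\dots\leq m_r .
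\]
We call $(m_1,\dots,m_r)$ the \emph{type} of the component $\pi$. Its length $r$
is the corank along the component, and $m_1+\dots+m_r$ is the multiplicity of
$\pi$ in $d$.

\begin{thm}\label{thmmain}
Let $M$ be generically symplectic and tame. Suppose that, at every point, every
component has one of the types
\begin{equation}\label{eqlist}
 (m),\qquad (m,m),\qquad (1,m+2),\qquad\text{where } m\geq1 .
\end{equation}
Then $\Dc$ extends smoothly to $M$, and the modular class vanishes. In
particular, this holds whenever $d$ is cube-free at every point.
\end{thm}

We begin with the slices.

\begin{lm}\label{lmreg}
Consider a formal bracket of dimension $2|2$ over $K[[x,y]]$ with $a_1=x^mu_1$
and $a_2=x^lu_2$, where $u_1,u_2$ is a basis of vector fields. If $l=m\geq1$, or
if $m=1$ and $l\geq3$, then $\nu$ has no pole.
\end{lm}
\begin{proof}
One component of $u_1$ is invertible. So the coefficient of $\tht_2$ in
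\eqref{eqzz} shows that $w=x^{-m}v$, where $v$ has no pole. We have
$t_1\equiv l\,x^{m-1}u_1(x)\bmod x^m$ and
\[
 [a_1,w]=[u_1,v]-\frac mx\bigl(u_1(x)\,v+v(x)\,u_1\bigr).
\]
Since \eqref{eqtz} has no pole,
\begin{equation}\label{eqres}
 (l-m)\,u_1(x)\,v\equiv m\,v(x)\,u_1 \pmod x .
\end{equation}

Let $l=m$. Then $v(x)\equiv0$, so $\delta=x^{-m}\dv v-mx^{-m-1}v(x)$ has a pole of
order at most $m$. Since $d$ is $x^{2m}$ times a unit, $\nabla_\al(x^{-m}f)$
equals $u_\al(f)$ plus a regular multiple of $f$. So \eqref{eqnu22} has no pole.

Let $m=1$ and $l\geq3$. Applying \eqref{eqres} to the function $x$ gives
$(l-2)\,u_1(x)\,v(x)\equiv0$. The ring $K[[y]]$ has no zero divisors, so there are
two cases.

If $u_1(x)\not\equiv0$, then $v(x)\equiv0$, and \eqref{eqres} gives $v\equiv0$.
Then $w$ has no pole, and neither has $\nu$.

If $u_1(x)\equiv0$, then \eqref{eqres} gives $v(x)\equiv0$, so $\delta$ has at
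most a simple pole. For $\al=1,2$, the field $a_\al$ and the function
$a_\al(d)/d$ are divisible by $x$, and $a_\al(x)$ is divisible by $x^2$. Hence
$\nabla_\al\delta$ has no pole.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Work in a chart in which $d$ is analytic up to a unit, with the coordinate
volume form. By Proposition~\ref{propnu}, each coefficient of $\nu$ is $g/d^{\,k}$
with $g$ smooth. By the division theorem of {\L}ojasiewicz and Malgrange
\cite[Chapter VI]{Ma}, a smooth function is divisible by an analytic function if
its Taylor series is so divisible at every point. The ring $R$ is factorial. It
is therefore enough to show that the Taylor series of $\nu$ at a given point has
no pole along a given prime factor $\pi$ of $d$.

We pass to the generic point of $\pi=0$. Let $K$ be the field of fractions of
$R/(\pi)$, and denote reduction modulo $\pi$ by a bar. Define
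\[
 T\colon R\to K[[t^1,\dots,t^n]],\qquad
 T(f)=\sum_\kappa \overline{\p^\kappa f}\;\frac{t^\kappa}{\kappa!}\,.
\]
This is a ring homomorphism commuting with partial derivatives. It sends
elements prime to $\pi$ to units. The series $x=T(\pi)$ has zero constant term.
Its linear term is non-zero, because some $\p_i\pi$ has lower order than $\pi$
and so is not divisible by $\pi$. Thus $x$ is a formal coordinate, and $T$ turns
the order along $\pi$ into the order along $x$.

Applying $T$ to the coefficients gives a formal odd Poisson bracket over $K$. Its
anchor has Smith form $\mathrm{diag}(1,\dots,1,x^{m_1},\dots,x^{m_r})$, and its
modular field is $T(Y_\bro)$. The only odd solution of $2X_U=-T(Y_\bro)$ with
poles along $x=0$ allowed is $U=T(\nu)$. So it suffices to prove that the modular
class of this formal bracket vanishes.

By Lemma~\ref{lmsplit} we may pass to the slice, of dimension $r|r$. For $r=1$
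the class vanishes by \eqref{eq11}. Let $r=2$. The ideals generated by the minors
of the anchor do not depend on coordinates. So the entries of the anchor of the
slice generate $(x^{m_1})$, and its determinant generates $(x^{m_1+m_2})$. These
entries do not depend on $q$. Setting $q=0$, we see that $x$ is a unit times
$x|_{q=0}$, so we may regard $x$ as a coordinate on the slice. After a linear
change of $\tht_1,\tht_2$ we then have $a_1=x^{m_1}u_1$ and $a_2=x^{m_2}u_2$ with
$u_1,u_2$ a basis. Lemma~\ref{lmreg} finishes the proof.

If $d$ is cube-free, the only possible types are $(1)$, $(2)$ and $(1,1)$.
\end{proof}

\subsection{Sharpness}

\begin{thm}\label{thmsharp}
\textup{(a)} Take any type of length two which is not in \eqref{eqlist}, or any
type $(1,1,m)$. There is a polynomial bracket with non-trivial modular class
which degenerates exactly along a hyperplane, with this type. In particular,
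$\Dc$ can fail to extend for every multiplicity $\geq3$.

\textup{(b)} For every type of length two there is a polynomial bracket on
$\RR^{2|2}$, degenerating exactly along a hyperplane with this type, for which
$\Dc$ extends but no volume form near the origin satisfies $\D_\bro^2=0$.
\end{thm}
\begin{proof}
In dimension $2|2$ we use Lemma~\ref{lm22} with
\[
 a_1=x^k\p_x,\qquad a_2=x^l\p_y .
\]
Then $\{\tht_1,\tht_2\}=lx^{k-1}\tht_2$, $t_1=lx^{k-1}$ and $t_2=0$. Also
$\nabla_1=x^k\p_x+\frac12(k+l)x^{k-1}$ and $\nabla_2=x^l\p_y$.

(a) The missing types of length two are $(k,l)=(1,2)$ and $2\leq k<l$. Take
$w=x^{-j}\p_x$, with $j=1$ in the first case and $j=k-1$ in the second. The
remaining non-zero brackets are
\begin{gather*}
 \{x,x\}=-2x^{k-j}\tht_2,\qquad \{x,y\}=x^{l-j}\tht_1,\\
 \{\tht_1,x\}=x^k+(l-k-j)x^{k-j-1}\tht_1\tht_2,\qquad
 \{\tht_2,y\}=x^l-lx^{l-j-1}\tht_1\tht_2 .
\end{gather*}
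They are polynomial in both cases. Formula \eqref{eqnu22} gives, respectively,
\[
 \nu=\frac{\tht_2}{2x^2},\qquad \nu=\frac{(k-1)(k-l)}{2}\,\frac{\tht_2}{x}\,.
\]
These have poles, so the modular class is non-trivial by
Proposition~\ref{propnu}.

For the type $(1,1,m)$, take Darboux coordinates $x,y^1,y^2,\eta_0,\eta_1,\eta_2$
on $x\neq0$ and put
\[
 \tht_0=x\eta_0,\qquad \tht_1=x\eta_1,\qquad \tht_2=x^m\eta_2(1+x\eta_0\eta_1).
\]
The non-zero brackets of the coordinates $x,y,\tht$ are
\begin{gather*}
 \{\tht_0,x\}=\{\tht_1,y^1\}=x,\qquad \{\tht_0,\tht_1\}=\tht_1,\qquad
 \{\tht_0,\tht_2\}=m\tht_2,\\
 \{\tht_2,x\}=\tht_1\tht_2,\qquad \{\tht_2,y^1\}=-\tht_0\tht_2,\qquad
 \{\tht_2,y^2\}=x^m+x^{m-1}\tht_0\tht_1 .
\end{gather*}
Here $D(x,y,\tht)^{1/2}=|x|^{-(m+2)/2}(1-\frac12x\eta_0\eta_1)D(x,y,\eta)^{1/2}$.
Hence $\nu=\frac m2\eta_1=m\tht_1/2x$, which has a pole.

(b) Now let $k\geq l\geq1$ and $w=y^2x^{-l}\p_y$. The remaining non-zero brackets
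are
\[
 \{y,y\}=2y^2\tht_1,\quad \{x,y\}=-x^{k-l}y^2\tht_2,\quad
 \{\tht_1,x\}=x^k,\quad \{\tht_2,y\}=x^l+2y\tht_1\tht_2 .
\]
The potential $\nu=(k-l)x^{k-l-1}y\tht_2-2\tht_1$ is polynomial, so $\Dc$ extends.

Suppose that $\D_\bro^2=0$ near the origin. Write
$\bro^{1/2}=f\,(1+g\tht_1\tht_2)D(z,\tht)^{1/2}$ with smooth $f(x,y)>0$ and
$g(x,y)$. By Proposition~\ref{propnu}, $\Dc\bro^{1/2}=0$. By \eqref{eqhalf} and
$f(z)=f(q)+\tht_1\tht_2w(f)$, this says that
\[
 |d|^{1/2}\bigl(w(f)+\tfrac12f\delta+fg\bigr)
 =x^{(k-l)/2}\bigl(y^2\p_yf+yf+x^lfg\bigr)
\]
is constant on a half-disc $x>0$. Putting $y=0$ and letting $x\to0$ shows that
the constant is zero. Hence $y\,\p_yf+f=0$ on $x=0$. So $f(0,0)=0$, a
contradiction.
\end{proof}

\begin{ex}\label{exmin}
The counterexample of type $(1,2)$ is
\begin{gather*}
 \{\tht_1,x\}=x,\qquad \{\tht_1,\tht_2\}=2\tht_2,\qquad \{x,x\}=-2\tht_2,\\
 \{x,y\}=x\tht_1,\qquad \{\tht_2,y\}=x^2-2\tht_1\tht_2 ,
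\end{gather*}
with $d=x^3$. It can be checked directly. For the coordinate volume form,
$\D_\bro y=\tht_1$ and $\D_\bro\tht_1=-1$, so $Y_\bro(y)=-1$. All Hamiltonian
fields vanish at the origin, so $Y_\bro$ is not Hamiltonian.
\end{ex}

\subsection{Logarithmic hypersurfaces of arbitrary multiplicity}

In Example~\ref{exmin} the obstruction is visible at a single point. We now show
that, for a large class of degeneracies, it is always of this pointwise kind.

Let $M$ be generically symplectic. Suppose that near $P$ the function $d$ is a
unit times a power of a coordinate $x$, and that the anchor has constant rank
along $Z=\{x=0\}$. We call $Z$ \emph{logarithmic} at $P$ if some section $e$ of
$A$ has $a(e)=0$ at $P$, while $a(e)(x)$ is $x$ times a unit.

\begin{thm}\label{thmlog}
Let $Z$ be logarithmic at $P$, of any corank and multiplicity. Then $\Dc$ extends
to a neighbourhood of $P$ if and only if, at the points of $Z$ near $P$, the field
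induced by $Y_\bro$ on $N$ lies in the image of the anchor.
\end{thm}
\begin{proof}
Even Hamiltonian fields induce fields in the image of the anchor. So the
condition is necessary and does not depend on $\bro$.

For sufficiency, pass to the slice. There the anchor vanishes on $Z$, and the
condition says that the induced field vanishes on $Z$. We have $a(e)=xu$ with $u$
transversal to $Z$. After rectifying $u$ and rescaling $e$, we may assume that
$a(e)=\zeta:=x\p_x$ in coordinates $x,y^j$.

Identify $\Lambda^kA$ with a module of $k$-vector fields by means of the anchor.
It is preserved by $[\zeta,\ ]$, and it contains all $k$-vector fields divisible
by a high enough power of $x$. Moreover, $A$ lies in the span of $\zeta$ and the
fields $x\p_{y^j}$. Use wedge products of $\zeta$ and the $\p_{y^j}$ as a basis of
multivector fields. In this basis,
\begin{equation}\label{eqdiv}
 \text{for $k\geq2$, all coefficients of elements of $\Lambda^kA$ are divisible by $x$.}
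\end{equation}

Let $V$ be a $k$-vector field with a pole of finite order along $Z$, such that
$[\zeta,V]\in\Lambda^kA$. Expand its coefficients in powers of $x$. Modulo
$\Lambda^kA$, this gives a finite sum $V\equiv\sum V_i$ with $[\zeta,V_i]=iV_i$.
Applying $[\zeta,\ ]$ repeatedly shows that $V_i\in\Lambda^kA$ for $i\neq0$. Thus
$V\equiv V_0$, where the coefficients of $V_0$ do not depend on $x$.

Write $\nu=\nu_1+\nu_3+\dots$ according to the degree in $\tht$. We show by
induction that $\nu_k\in\Lambda^kA$. Suppose this is known in lower degrees. Then
$\nu_k+\nu_{k+2}+\dots$ has a smooth Hamiltonian field. Taking the lowest terms
of its brackets with $e$ and $y^j$, we get
\[
 [\zeta,\nu_k]\in\Lambda^kA,\qquad [\nu_k,y^j]\in\Lambda^{k-1}A .
\]
So $\nu_k\equiv V_0$ as above.

For $k=1$ we may take $V_0=v^j(y)\p_{y^j}$. The field induced by $Y_\bro$ equals
$-2V_0$ on $Z$, so $V_0=0$ by assumption.

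For $k\geq3$, the multivector field $[V_0,y^j]$ lies in $\Lambda^{k-1}A$ and has
coefficients independent of $x$. By \eqref{eqdiv} it is zero. So $V_0$ contains no
$\p_{y^j}$, and since $\zeta\wedge\zeta=0$ we get $V_0=0$.
\end{proof}

\section{Comparison with even Poisson geometry and with constant rank}

\subsection{The Liouville form and the canonical Laplacian}

In even symplectic geometry the role of $\Dc$ is played by the Liouville form.
That form is unbounded near any degenerate point of a generically symplectic
bracket, so it never extends. The odd case is different. For a bracket
degenerating along a smooth hypersurface, the results above give the following
table.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}\hline
 \textbf{Multiplicity of the hypersurface} & $1$ & $2$ & $\geq3$\\ \hline
 Even bracket: the Liouville form extends & never & never & never\\ \hline
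 Odd bracket: an orbit with $\D_\bro^2=0$ & always & not always & not always\\
 Odd bracket: canonical Laplacian on $M$ & always & always & not always\\
 Odd bracket: canonical Laplacian on $\widehat M$ & always & always & always\\ \hline
\end{tabular}
\end{center}

For an even bracket, the modular class vanishes exactly when there is a volume
form with zero modular field~\cite{W97}. Theorem~\ref{thmsharp}(b) shows that the
odd analogue of this statement is false.

\subsection{Casimirs and odd constants}\label{subconst}

Theorem~\ref{thmmain} does not carry over to brackets which only have constant
rank on a dense set. In Example~\ref{exmin}, the functions of $x,\tht_1,\tht_2$
form a subalgebra with a linear bracket on $\RR^{1|2}$. For $x\neq0$ it has
Darboux coordinates $q^1,\eta_1$ and the Casimir $\eta_2$. The operator
of~\cite{Be} is $2\p_{q^1}\p_{\eta_1}$ in these coordinates. Since \eqref{eqhalf}
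does not involve $y$, its potential is again $\tht_2/2x^2$. So it has a pole,
although the anchor has a simple zero and the modular class of a linear bracket
vanishes.

The absence of odd constants is also essential. Let $\lambda$ be an odd constant,
and put $x=q+\lambda q\eta$ and $\tht=q^2\eta$. Then
\[
 \{\tht,x\}=x^2-3\lambda\tht,\qquad \{x,x\}=2\lambda x .
\]
For the coordinate volume form, $\D_\bro\tht=2x$ and $\D_\bro x=\lambda$. Hence
$Y_\bro(\tht)=2\lambda$, while the bracket vanishes at the origin. For such
families the extension can therefore fail already in multiplicity two.

Two questions are left open. We do not know the full list of removable types of
length $\geq3$. Nor do we know whether tameness, which was used only to pass from
Taylor series to smooth functions, can be weakened to the assumption that $d$ is
nowhere flat.

\end{document}
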